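\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}_g}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Capa}{\operatorname{Cap}}

\title[Harnack's inequality and capacitary spectral inequalities]
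{A dimension-free Harnack inequality, erased binary digits, and capacitary spectral inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mukherjee's theorem on capacitary spectral inequalities and heat control on a closed $m$-dimensional Riemannian manifold, $m\ge2$. Wang's Harnack inequality, applied to a centred function, shows that a solution of the heat equation either is observed by a given measure or has lost a fixed fraction of its $L^2$ norm. The measure enters only through the masses of balls. This one estimate gives both the spectral inequality and heat observability. The observation measure at the critical dimension $m-2$ is obtained by erasing some binary digits of a random point in a cube. No Green kernels, capacity estimates, or Gaussian bounds are needed. At scale $R$, the proof gives the larger energy window $[0,(20R)^{-2}]$, with constants uniform under bounded geometry.
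\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The proof in this paper rests on two observations. The first is that the heat flow pays for local oscillation with $L^2$ norm. Let $(X,g)$ be a closed Riemannian manifold of dimension $m\ge2$, and put $H=-\tfrac12\Delta_g$ and $S_t=e^{-tH}$. For small $t$ and real $f$, Wang's Harnack inequality \cite{Wan97} gives
\begin{equation}\label{eq:intro}
|S_tf(y)-S_tf(x)|^2\le16\bigl(S_t(f^2)(x)-S_tf(x)^2\bigr),
\qquad d(x,y)\le\sqrt t .
\end{equation}
The integral over $X$ of the bracket is exactly $\|f\|_2^2-\|S_tf\|_2^2$. Since \eqref{eq:intro} holds at every $y$, it can be averaged against any measure, however singular.

The second observation is that the remaining task concerns only the masses of balls. A lower bound gives observability, and an upper bound gives the $H^1$ trace. A measure satisfying both can be written down in binary digits.

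\subsection{Main result}

\paragraph{A.\ The spectral inequality and heat control in dimension $m-2$.}
Write $\mathrm{bg}$ for a lower bound on the injectivity radius together with a bound on $|\mathrm{Rm}|$, and $P_{[0,E]}(H)$ for the spectral projection. Capacity is taken with respect to the energy $\tfrac12\int|\nabla u|^2$. The equilibrium measure of a compact set $K$ in $\Omega$ is carried by $K$ and has total mass $\Capa_\Omega(K)$; we need nothing else about it.

\begin{mainthm}[Spectral inequality and heat observability]\label{thm:A}
There is $r_*=r_*(m,\mathrm{bg})>0$ for which the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] Let $\{x_j\}$ be a maximal $R$-separated set, where $0<R\le r_*$, and let $\kappa>0$. For each $j$, let $K_j\subset B(x_j,R)$ be compact with $\Capa_{B(x_j,2R)}(K_j)\ge\kappa R^{m-2}$, and let $\mu_j$ be its equilibrium measure in $B(x_j,2R)$. Then, with $c=c(m)>0$, the measure $\mu_R=\sum_j\mu_j$ satisfies
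\[
R^2\int_X|f|^2\,d\mu_R\ge c\kappa\|f\|_{L^2(X)}^2
\qquad\bigl(f\in\Ran P_{[0,(20R)^{-2}]}(H)\bigr).
\]
\item[\textup{(ii)}] Let $0<R_0\le r_*$, $T_0=R_0^2$, and $\theta>0$. There is a finite measure $\mu_\theta$ of full support, carried by a dense $F_\sigma$-set of zero volume and Hausdorff dimension $m-2$, such that $H^1(X)\hookrightarrow L^2(\mu_\theta)$ and
\[
\|e^{-TH}u_0\|_{L^2(X)}^2\le
\frac{C_\theta}{T}\bigl(1+\log(T_0/T)\bigr)^\theta
\int_0^T\!\!\int_X|e^{-tH}u_0|^2\,d\mu_\theta\,dt
\]
for all $0<T\le T_0$ and $u_0\in L^2(X)$. Here $C_\theta$ depends only on $m$ and $\theta$.
\end{enumerate}
\end{mainthm}

This is the principal result of Mukherjee \cite[Theorem~A]{Muk26}. There, part (i) is stated for $\kappa\le1$ and the window $[0,c\kappa R^{-2}]$, which is contained in ours once $c\le1/400$. Null controllability follows from part (ii) as in \cite{Muk26}; see Corollary~\ref{cor:control}. Theorems~B--D of that paper concern separate questions and are not treated here.

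Two proofs of part (i) appear in \cite{Muk26}. One kills Brownian motion by equilibrium measures. The shorter one combines Poincar\'e's inequality with Green energies in each cell. Part (ii) then requires a Cantor set of positive capacity, its rescaled equilibrium measures at all scales, a form inequality at each scale, and Picone's identity for the trace. As noted in \cite{Muk26}, the sampling theorem of Filbir and Mhaskar \cite{FM11} also gives part (i), with a window independent of $\kappa$ but with constants depending on the manifold. That theorem rests on Gaussian bounds for the heat kernel and its gradient.

Here the spectral inequality, the observability estimate, and the trace bound are each a few lines from Lemma~\ref{lem:harnack}, which we prove from Bochner's formula. No result of \cite{Muk26} or \cite{FM11} is used. The origins of the individual ideas are recorded in Remark~\ref{rem:related}.

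\section{The heat semigroup at the diffusion scale}\label{sec:semigroup}

By Rauch comparison, we may fix $r_*=r_*(m,\mathrm{bg})>0$ so that $\mathrm{Ric}\ge-\Lambda$, where $\Lambda=(2r_*)^{-2}$, and
\begin{equation}\label{eq:charts}
\tfrac12|v-w|\le d(\exp_xv,\exp_xw)\le2|v-w|
\qquad(|v|,|w|\le4\sqrt m\,r_*)
\end{equation}
for every $x\in X$. In particular, $\vol B(x,r)\asymp r^m$ for $r\le4\sqrt m\,r_*$. All constants $c,C>0$ below depend only on $m$ and on their subscripts. We abbreviate the norms of $L^2(X)$ and $L^2(\mu)$ to $\|\cdot\|_2$ and $\|\cdot\|_\mu$. It suffices to prove the estimates for real functions, since real and imaginary parts can be treated separately.

\subsection{The Harnack inequality}

The next lemma and its interpolation proof are due to Wang \cite{Wan97}. The gradient bound used in it is classical \cite{BGL14}. We include both arguments for completeness.

\begin{lemma}[Wang's inequality]\label{lem:harnack}
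If $0<t\le4r_*^2$, $d(x,y)\le\sqrt t$, and $f\in C^\infty(X)$ is real-valued, then
\[
S_tf(y)^2\le16\,S_t(f^2)(x).
\]
\end{lemma}

\begin{proof}
For smooth $w$ and $\delta>0$, put $h=(|\nabla S_sw|^2+\delta)^{1/2}$. Since $|\nabla h|\le|\nabla^2S_sw|$, Bochner's formula gives $(\partial_s-\tfrac12\Delta_g)h\le\tfrac12\Lambda h$. The maximum principle and $\delta\downarrow0$ yield
\[
|\nabla S_sw|\le e^{\Lambda s/2}S_s|\nabla w|.
\]
Let $\gamma:[0,t]\to X$ be a minimising geodesic from $y$ to $x$, so that $|\dot\gamma|^2\le1/t$. Set $v_s=S_{t-s}f$ and $\phi(s)=S_s(v_s^2)(\gamma(s))$. Evaluating at $\gamma(s)$, we have
\[
\begin{aligned}
\phi'&=S_s\bigl(|\nabla v_s|^2\bigr)+\langle\nabla S_s(v_s^2),\dot\gamma\rangle\\
&\ge S_s\bigl(|\nabla v_s|^2-2e^{\Lambda s/2}|\dot\gamma|\,|v_s|\,|\nabla v_s|\bigr)
\ge-e^{\Lambda s}|\dot\gamma|^2\phi\ge-\frac et\,\phi .
\end{aligned}
\]
Hence $\phi(0)\le e^e\phi(t)\le16\phi(t)$.
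\end{proof}

\subsection{Comparison with a measure at one time}

For a finite positive Borel measure $\mu$ on $X$, set
\[
a_\mu(t)=t^{-m/2}\inf_{x\in X}\mu\bigl(B(x,\sqrt t)\bigr),
\qquad
b_\mu(t)=t^{-m/2}\sup_{x\in X}\mu\bigl(B(x,\sqrt t)\bigr).
\]

\begin{proposition}[One-time estimates]\label{prop:one-time}
Let $0<t\le4r_*^2$ and $f\in L^2(X)$. Then
\begin{equation}\label{eq:upper}
\|S_tf\|_\mu^2\le Cb_\mu(t)\|f\|_2^2,
\end{equation}
and, if $a_\mu(t)>0$,
\begin{equation}\label{eq:lower}
33\|S_tf\|_2^2\le32\|f\|_2^2+\frac{C}{a_\mu(t)}\|S_tf\|_\mu^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $S_t:L^2(X)\to C(X)$ is bounded, we may assume that $f$ is smooth. Put $u=S_tf$, and recall that $\int_XS_t(f^2)\,d\vol=\|f\|_2^2$. Integrating Lemma~\ref{lem:harnack} over $\{d(x,y)<\sqrt t\}$ against $d\vol(x)\,d\mu(y)$ gives \eqref{eq:upper}.

Applied to $f$ minus the constant $u(x)$, the same lemma gives \eqref{eq:intro}. Together with $u(x)^2\le2u(y)^2+2(u(y)-u(x))^2$, this yields
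\[
33u(x)^2\le32S_t(f^2)(x)+2u(y)^2
\qquad\bigl(y\in B(x,\sqrt t)\bigr).
\]
Averaging in $y$ with respect to $\mu$, we obtain
\[
33u(x)^2\le32S_t(f^2)(x)+\frac{2}{a_\mu(t)t^{m/2}}\int_{B(x,\sqrt t)}u^2\,d\mu .
\]
Now integrate in $x$. Fubini's theorem and $\vol B(y,\sqrt t)\le Ct^{m/2}$ prove \eqref{eq:lower}.
\end{proof}

\section{Observation from sets of zero volume}\label{sec:observation}

\subsection{The spectral inequality at one scale}

A function of low energy loses little norm under the heat flow, so the last term of \eqref{eq:lower} must detect it.

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
Put $t=4R^2$. By maximality of the net, every ball $B(x,2R)$ contains some $B(x_j,R)$, and hence has $\mu_R$-mass at least $\kappa R^{m-2}$. Thus $a_{\mu_R}(t)\ge2^{-m}\kappa R^{-2}$.

If $f\in\Ran P_{[0,(20R)^{-2}]}(H)$, then $f=S_th$, where $h=e^{tH}f$ satisfies $\|h\|_2^2\le e^{1/50}\|f\|_2^2$. Since $33-32e^{1/50}>\tfrac13$, applying \eqref{eq:lower} to $h$ gives
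\[
\tfrac13\|f\|_2^2\le C\kappa^{-1}R^2\|f\|_{\mu_R}^2 .\qedhere
\]
\end{proof}

\subsection{Heat observability and the trace from the masses of balls}

From now on, $0<R_0\le r_*$, $T_0=R_0^2$, and $L(t)=1+\log(T_0/t)$.

\begin{proposition}[Observability from a lower bound]\label{prop:observability}
Let $p\ge0$, and let $\Psi:(0,T_0]\to(0,\infty)$ be such that $t^p\Psi(t)$ is nondecreasing. If $a_\mu(t)\ge1/\Psi(t)$ on $(0,T_0]$, then, for $0<T\le T_0$ and $u_0\in L^2(X)$,
\[
\|S_Tu_0\|_2^2\le C_p\frac{\Psi(T)}T\int_0^T\|S_tu_0\|_\mu^2\,dt .
\]
\end{proposition}

\begin{proof}
Put $F(t)=\|S_tu_0\|_2^2$ and $G(t)=\|S_tu_0\|_\mu^2$, and define $\varepsilon\in(0,1)$ by $32(1-\varepsilon)^{-p-1}=65/2$. Applying \eqref{eq:lower} at time $\varepsilon t$ to $S_{(1-\varepsilon)t}u_0$ gives
\[
33F(t)\le32F\bigl((1-\varepsilon)t\bigr)+C\Psi(\varepsilon t)G(t).
\]
Multiply by $t^p$ and integrate over $(0,T)$. By a change of variables, the first term on the right contributes at most $\frac{65}2\int_0^Tt^pF\,dt$. In the second, $t^p\Psi(\varepsilon t)\le\varepsilon^{-p}T^p\Psi(T)$. Therefore
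\[
\frac12\int_0^Tt^pF\,dt\le C\varepsilon^{-p}T^p\Psi(T)\int_0^TG\,dt .
\]
Since $F$ is nonincreasing, the left-hand side is at least $T^{p+1}F(T)/(2p+2)$.
\end{proof}

\begin{proposition}[The trace from an upper bound]\label{prop:trace}
If $b_\mu(t)\le M(T_0/t)L(t)^{-3}$ on $(0,T_0]$, then restriction of smooth functions extends to a bounded map $H^1(X)\to L^2(\mu)$, with
\[
\|u\|_\mu\le CM^{1/2}\bigl(\|u\|_2+R_0\|\nabla u\|_2\bigr).
\]
\end{proposition}

\begin{proof}
For smooth $u$,
\[
u=S_{T_0}(S_{T_0}u)+2\int_0^{T_0}S_t(HS_tu)\,dt,
\]
and $\|HS_tu\|_2\le t^{-1/2}\|\nabla u\|_2$ by the spectral theorem. Minkowski's inequality and \eqref{eq:upper} give
\[
\|u\|_\mu\le CM^{1/2}\left(\|u\|_2+R_0\|\nabla u\|_2\int_0^{T_0}\frac{dt}{tL(t)^{3/2}}\right).
\]
The integral equals $2$, and smooth functions are dense in $H^1(X)$.
\end{proof}

\subsection{A measure at the critical dimension}

It remains to find one measure that meets the hypotheses of both propositions. We first work in the unit cube.

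\begin{definition}[Erased digits]\label{def:digits}
Fix $\theta>0$, and let $J$ be a random nonnegative integer with $\mathbb P(J\ge k)=(k+1)^{-\theta}$. Independently of $J$, choose all binary digits of the $m$ coordinates of a point by independent fair coin tosses. In the first two coordinates, replace the $n$th digit by $0$ whenever $n>J$ and $n$ is not a perfect square. Let $Z\in[0,1]^m$ be the resulting point, and let $\nu$ be its law.
\end{definition}

\begin{lemma}[Counting digits]\label{lem:digits}
Every half-open dyadic cube $Q\subset[0,1)^m$ of side $2^{-k}$ satisfies
\begin{equation}\label{eq:cubes}
(k+1)^{-\theta}2^{-km}\le\nu(Q)\le2^{-k(m-2)}4^{-\lfloor\sqrt k\rfloor}.
\end{equation}
Moreover, $\nu([0,1)^m)=1$, and $\nu$ is carried by a countable union of compact sets $Y_j\subset[0,1]^m$, each of Hausdorff dimension $m-2$.
\end{lemma}

\begin{proof}
Almost surely each digit sequence contains infinitely many zeros. In that case $Z\in[0,1)^m$, and $Z\in Q$ exactly when the first $k$ digits of every coordinate take prescribed values. If $J\ge k$, none of these $km$ digits is erased. For any $J$, at least $k(m-2)+2\lfloor\sqrt k\rfloor$ of them are not erased. This proves \eqref{eq:cubes}.

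Let $Y_j$ be the set of possible values of $Z$ when $J=j$. It is compact, being a continuous image of the space of digit sequences. It contains $\{(0,0)\}\times[0,1]^{m-2}$. For every $k$, it is covered by at most $2^{k(m-2)}4^{j+\sqrt k}$ closed cubes of side $2^{-k}$. Hence $\dim_{\mathrm H}Y_j=m-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
Choose a maximal $R_0$-separated set $\{x_i\}$, identify each $T_{x_i}X$ isometrically with $\mathbb R^m$, and put
\[
\psi_i(z)=\exp_{x_i}\bigl(R_0(2z-(1,\dots,1))\bigr)\quad(z\in[0,1]^m),
\qquad
\mu_\theta=R_0^m\sum_i(\psi_i)_*\nu .
\]
By \eqref{eq:charts},
\[
R_0|z-z'|\le d(\psi_i(z),\psi_i(z'))\le4R_0|z-z'|.
\]
The image of $\psi_i$ lies between the closed balls about $x_i$ of radii $R_0$ and $\sqrt m\,R_0$, so these images cover $X$. Since the balls $B(x_i,R_0/2)$ are disjoint, $\mu_\theta(X)\le C\vol(X)$, and a ball of radius $R_0$ meets at most $C$ of the images.

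Fix $x\in X$ and $0<t\le T_0$, and let $k$ be the least integer with $4\sqrt m\,2^{-k}R_0<\sqrt t$. Then $2^{-k}R_0\asymp\sqrt t$ and $k+1\asymp L(t)$. Write $x=\psi_i(z)$, and take a dyadic cube $Q\subset[0,1)^m$ of side $2^{-k}$ with $z\in\overline Q$. Then $\psi_i(Q)\subset B(x,\sqrt t)$. In the other direction, the preimage of $B(x,\sqrt t)$ under any of the maps has diameter at most $C2^{-k}$, and so meets at most $C$ such cubes. Thus \eqref{eq:cubes} gives
\[
R_0^m(k+1)^{-\theta}2^{-km}
\le\mu_\theta\bigl(B(x,\sqrt t)\bigr)
\le CR_0^m2^{-k(m-2)}4^{-\lfloor\sqrt k\rfloor}.
\]
Consequently, for every $N>0$,
\begin{equation}\label{eq:balls}
a_{\mu_\theta}(t)\ge c_\theta L(t)^{-\theta},
\qquad
b_{\mu_\theta}(t)\le C_N(T_0/t)L(t)^{-N}.
\end{equation}

The second bound, with $N=3$, gives the trace by Proposition~\ref{prop:trace}. Since $(tL(t))'=L(t)-1\ge0$, the first gives observability by Proposition~\ref{prop:observability}, with $p=\theta$ and $\Psi=c_\theta^{-1}L^\theta$. It also shows that $\operatorname{supp}\mu_\theta=X$.

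Finally, $\mu_\theta$ is carried by $\bigcup_{i,j}\psi_i(Y_j)$. This is a countable union of compact sets of dimension $m-2$, so it is an $F_\sigma$-set of dimension $m-2$ and has zero volume. It is dense because $\mu_\theta$ has full support.
\end{proof}

\begin{corollary}[Null control]\label{cor:control}
For $0<T\le T_0$ and $y_0\in L^2(X)$, there is $v\in L^2(dt\,d\mu_\theta)$ such that the weak solution of $\partial_ty+Hy=v\,\mu_\theta$, $y(0)=y_0$, satisfies $y(T)=0$, and
\[
\|v\|_{L^2(dt\,d\mu_\theta)}\le\bigl(C_\theta L(T)^\theta/T\bigr)^{1/2}\|y_0\|_2 .
\]
\end{corollary}

\begin{proof}
By the trace bound, $v\,\mu_\theta\in L^2((0,T);H^{-1}(X))$, and the weak solution satisfies
\[
\langle y(T),z\rangle=\langle y_0,S_Tz\rangle+\int_0^T\langle v(t),S_{T-t}z\rangle_{L^2(\mu_\theta)}\,dt
\qquad(z\in L^2(X)).
\]
By Theorem~\ref{thm:A}(ii), the map $(S_{T-t}z)_{0<t<T}\mapsto-\langle y_0,S_Tz\rangle$ is a well-defined functional on a subspace of $L^2(dt\,d\mu_\theta)$, with norm at most the stated bound. Its Riesz representative is the required control.
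\end{proof}

\begin{remark}[Injectivity of the trace]
As in \cite{Muk26}, the notation $H^1(X)\hookrightarrow L^2(\mu_\theta)$ refers to boundedness of the trace. The trace is also injective. The proof of Proposition~\ref{prop:trace}, run on $(0,t)$ with $N>\theta+2$ in \eqref{eq:balls}, gives
\[
\|u-S_{2t}u\|_{\mu_\theta}^2\le C_NT_0L(t)^{2-N}\|\nabla u\|_2^2
\qquad(u\in H^1(X)).
\]
If $u$ has zero trace, then \eqref{eq:lower} yields $33\|S_{2t}u\|_2^2\le32\|u\|_2^2+O(L(t)^{\theta+2-N})$. Letting $t\downarrow0$ gives $u=0$.
\end{remark}

\begin{remark}[Comparison with earlier work]\label{rem:related}
The conditions on $a_\mu$ and $b_\mu$ are the dominance and regularity conditions of Filbir and Mhaskar \cite{FM11}; for point sampling of band-limited functions, see also Pesenson \cite{Pes17}. Bounding a difference of means by a variance, as in \eqref{eq:intro}, is the device behind the Chapman--Robbins inequality \cite{CR51}. Its infinitesimal version is the reverse Poincar\'e inequality \cite[Theorem~4.7.2]{BGL14}. For thick sets, a one-time estimate with an error term is proved by Deleporte, Lagac\'e, and Rouveyrol \cite{DLR26} through propagation of smallness.

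The absorption in Proposition~\ref{prop:observability} is an integrated form of the telescoping argument of Miller \cite{Mil10}, and polynomial time weights are used in \cite{Muk26}. Proposition~\ref{prop:trace} is a ball-growth criterion of classical type \cite{Maz11}, and sets defined by digit restrictions are standard \cite{BP17}. Our measure differs from that of \cite{Muk26}, but two features come from there: the tail weights $(k+1)^{-\theta}$, and the product of a cube with a zero-dimensional Cantor set.

The contribution here is the use of \eqref{eq:lower} for both halves of the theorem, together with a measure for which the two required bounds are immediate. The methods of \cite{Muk26} give further results that this argument does not address, including form inequalities on all of $H^1(X)$, operators with measurable coefficients, and matching lower bounds for the control cost.
\end{remark}

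\end{document}
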